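\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\N}[3]{\mathcal N_{#1}(#2,#3)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}

\title[Simplicity of Nekrashevych algebras: a short proof]{A short proof of the simplicity theorem for Nekrashevych algebras of contracting groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg and Szak\'acs proved that the Nekrashevych algebra of a contracting self-similar group is either simple over no field, or simple outside of finitely many positive characteristics, and that the exceptional characteristics can be computed.

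We give a short, self-contained proof that starts from the defining relations of the algebra. The nucleus $N$ determines two subgroups $P\subseteq Q$ of $\Z^N$, and we show that the algebra is simple over a field $K$ exactly when the index $[Q:P]$ is finite and non-zero in $K$. This index can be computed from the nucleus in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}
Self-similar groups first attracted attention as a source of finitely generated, infinite torsion groups, the best known being the Grigorchuk group~\cite{Grig}. Many of the central examples are contracting: deep enough in the tree, each element acts as a member of one fixed finite set, the nucleus. The standard reference is~\cite{NekBook}.

Nekrashevych attached to every self-similar group a $C^\ast$-algebra~\cite{NekCstar} and, later, an algebra over an arbitrary field~\cite{NekGrowth}. The trivial group yields the simple algebras of Cuntz~\cite{Cuntz} and Leavitt~\cite{Leavitt}. In general, simplicity is sensitive to the field. For instance, the algebra of the Grigorchuk group is simple precisely when the characteristic is not $2$~\cite{NekGrowth,CEPSS}.

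The contracting case was settled by Steinberg and Szak\'acs~\cite[Theorem~5.21]{SS}. They showed that only the characteristic of the field matters, that simplicity fails either in all characteristics or in just finitely many positive ones, and that an algorithm finds these from an automaton generating the group. Their proof passes through a congruence-free inverse semigroup. It takes from their earlier paper~\cite{SSinv} the description of the maximal ideal, a step in the reduction to the group algebra, and the transfer of non-simplicity from characteristic $0$ to characteristic $p$. It then analyzes a synchronizing graph whose vertices are equivalence relations on the nucleus.

Gardella, Nekrashevych, Steinberg and Vdovina~\cite{GNSV} refined the algorithm by locating the obstruction in finite subgroups of the nucleus. This replaced a bound in terms of Bell numbers by an exponential one, which is the best earlier bound that we know. Aakre~\cite{Aakre} carried both arguments over to self-similar groupoids. For general ample groupoids, the obstruction has been characterized by Brix, Gonzales, Hume and Li~\cite{BGHL}. Hume~\cite{Hume} expresses criteria of this kind through linear spans of characteristic functions, as we shall also do.

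Here we prove the theorem of Steinberg and Szak\'acs in full, without inverse semigroups, groupoids, their graph, or any earlier result on simplicity. Let $N$ be the nucleus. We define an operation on the subgroups of $\Z^N$. Iterating it from the constant functions gives an increasing chain with limit $P$, and iterating it from $\Z^N$ gives a decreasing chain with limit $Q\supseteq P$. Theorem~\ref{t:main} says that the Nekrashevych algebra over $K$ is simple if and only if $[Q:P]$ is finite and non-zero in $K$. The dependence on the characteristic, the dichotomy and the algorithm can all be read off from this statement. Moreover, the index is computable from the nucleus in polynomial time.

The proof has two steps. First, an induction on the number of terms shows that the algebra is simple if and only if each element of the group algebra that annihilates all levels of the tree is killed by iterating the matrix recursion. This is a variant of the criterion of~\cite[Theorem~5.3]{SS} that the action on the boundary be faithful. There it is deduced from the general theory and plays no part in the algorithm, whereas we prove it directly and base everything on it. Second, we observe that the two conditions being compared are orthogonality to $P$ and orthogonality to $Q$.

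Several of the tools are old. For matrix recursions on group algebras see~\cite{Sidki,Bartholdi,NekGrowth}. Cutting an element of an ideal down to a scalar is the method of Leavitt and Cuntz, and the module in Lemma~\ref{l:fock} imitates Pimsner's Fock space construction~\cite{Pimsner}. The passage from the group to its nucleus follows~\cite[Proposition~5.7]{SS}. The increasing chain is the one familiar from Sch\"utzenberger's theory of weighted automata~\cite{Schutz}.

Sections~\ref{s:ssg} and~\ref{s:na} set up the groups and their algebras. Section~\ref{s:simple} proves the main theorem. Its last subsection, which the main theorem does not need, bounds the running time and recovers the graph criterion of~\cite{SS}. Two examples are worked out in Section~\ref{s:ex}.

\section{Self-similar groups and automata}\label{s:ssg}
Throughout, $X$ is a finite alphabet with at least two letters, $X^\ast$ is the set of finite words and $X^k$ is the set of words of length $k$. A group $G$ of length-preserving permutations of $X^\ast$ is \emph{self-similar} if, for all $g\in G$ and $v\in X^\ast$, there is an element $g|_v\in G$, called a \emph{section} of $g$, such that $g(vw)=g(v)g|_v(w)$ for every word $w$. It follows that
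\begin{equation}\label{eq:sections}
g|_{vw}=(g|_v)|_w,\qquad (gh)|_v=g|_{h(v)}h|_v,\qquad g^{-1}|_{g(v)}=(g|_v)^{-1}.
\end{equation}

An \emph{automaton} in $G$ is a finite subset $N$ containing all sections of its elements. It is specified by its \emph{state diagram}, which records $g(x)$ and $g|_x$ for $g\in N$ and $x\in X$. We call $N$ \emph{absorbing} if, for each $g\in G$, we have $g|_v\in N$ for all sufficiently long $v$. The group is \emph{contracting} if it has an absorbing automaton, and then the least one is the \emph{nucleus}.

Any absorbing automaton will serve our purposes. The following is standard (cf.~\cite[Lemma~2.11.2]{NekBook}).

\begin{Lem}\label{l:find}
From the state diagram of an automaton $A$ generating a contracting group, one can compute the state diagram of an absorbing automaton.
\end{Lem}
\begin{proof}
Put $B=A\cup A^{-1}\cup\{1\}$. By \eqref{eq:sections}, the sections of a product of $r$ elements of $B$ can be written effectively as products of $r$ elements of $B$. Such a product is trivial if and only if these finitely many sections fix every letter. Hence equality of products is decidable, and $B^r$ is an automaton with a computable state diagram.

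Search through the pairs $r,k\geq 1$ until $N=B^r$ satisfies $g|_v\in N$ for all $g\in N^2$ and $v\in X^k$. The search ends, because $B^r$ contains the nucleus for large $r$. For the pair found, \eqref{eq:sections} gives $g|_v\in N^{m-1}$ whenever $m\geq 2$, $g\in N^m$ and $v\in X^k$. Since $G=\bigcup_m N^m$, the automaton $N$ is absorbing.
\end{proof}

\section{Nekrashevych algebras}\label{s:na}
Let $G$ be a self-similar group and $K$ a field. The \emph{Nekrashevych algebra} $R=\N KGX$ is the unital $K$-algebra generated by $G$ and symbols $x,x^\ast$ for $x\in X$, subject to:
\begin{itemize}
\item[(G)] $g\cdot h=gh$ for $g,h\in G$, and $1_G=1$;
\item[(SS)] $gx=g(x)g|_x$ for $g\in G$ and $x\in X$;
\item[(CK1)] $x^\ast y=\delta_{x,y}$ for $x,y\in X$;
\item[(CK2)] $\sum_{x\in X}xx^\ast=1$.
\end{itemize}
This is the same as the presentation as a $\ast$-algebra with $g^\ast=g^{-1}$ used in~\cite{SS}, since the adjoint of (SS) follows from $g(x)^\ast g=\sum_y g(x)^\ast gyy^\ast=g|_xx^\ast$.

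For $u=x_1\cdots x_k$ put $u^\ast=x_k^\ast\cdots x_1^\ast$. By induction on $k$, for $u,v\in X^k$ we have
\[gv=g(v)g|_v,\qquad u^\ast v=\delta_{u,v},\qquad \sum_{w\in X^k}ww^\ast=1.\]

For $u,v\in X^k$, define a linear map $a\mapsto a_{u,v}$ of the group algebra $KG$ to itself by
\[g_{u,v}=\begin{cases} g|_v, & \text{if } g(v)=u,\\ 0, & \text{otherwise.}\end{cases}\]
We call the $a_{u,v}$ the \emph{entries of $a$ of level $k$}. They form the matrix obtained from $a$ by $k$ steps of the usual matrix recursion. Let $\varepsilon\colon KG\to K$ take an element to the sum of its coefficients. Checking on group elements, we find that
\begin{equation}\label{eq:entries}
(a_{u,v})_{u',v'}=a_{uu',vv'},\qquad \varepsilon(a)=\sum_{u\in X^k}\varepsilon(a_{u,v})\quad\text{for each } v\in X^k.
\end{equation}
Writing $\ol a$ for the image of $a\in KG$ in $R$, we also have
\begin{equation}\label{eq:compress}
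u^\ast\,\ol a\,v=\ol{a_{u,v}},\qquad \ol a=\sum_{u,v\in X^k}u\,\ol{a_{u,v}}\,v^\ast.
\end{equation}

We need one construction of $R$-modules.

\begin{Lem}\label{l:fock}
For each non-zero $KG$-module $V$ there is a non-zero unital $R$-module $\widehat V$ with the following property. For $a\in KG$, the element $\ol a$ annihilates $\widehat V$ if and only if all entries of $a$ of sufficiently large level annihilate $V$. In particular, $R\neq 0$.
\end{Lem}
\begin{proof}
Let $F_k=KX^k\otimes_K V$, where $KX^k$ is the vector space with basis $X^k$. Put
\[g(w\otimes m)=g(w)\otimes g|_wm,\qquad x(w\otimes m)=xw\otimes m,\qquad x^\ast(yw\otimes m)=\delta_{x,y}\,w\otimes m,\]
and $x^\ast F_0=0$. These maps have degrees $0$, $1$ and $-1$, so they act on $\prod_k F_k$ and preserve $\bigoplus_kF_k$. Relations (G) and (SS) hold by \eqref{eq:sections}, relation (CK1) is clear, and (CK2) holds on $F_k$ for $k\geq 1$. Thus $\widehat V=\prod_kF_k/\bigoplus_kF_k$ is a non-zero unital $R$-module.

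Now $\ol a$ annihilates $\widehat V$ if and only if $aF_k=0$ for all but finitely many $k$. The claim follows because $a(v\otimes m)=\sum_{u\in X^k}u\otimes a_{u,v}m$ for $v\in X^k$.
\end{proof}

\section{Simplicity of Nekrashevych algebras}\label{s:simple}
We keep the notation $R=\N KGX$. The group $G$ is not assumed to be contracting unless we say so.

\subsection{Tight and singular elements}
Call $a\in KG$
\begin{itemize}
\item \emph{tight} if, for some $k$, all its entries of level $k$ are zero;
\item \emph{singular} if $\varepsilon(a_{u,v})=0$ for all its entries $a_{u,v}$ of all levels.
\end{itemize}
The names are borrowed from~\cite{SS}, but we use only the definitions just given. Being singular means annihilating each permutation module $KX^k$. If $a$ is tight, then its entries of all large levels vanish by \eqref{eq:entries}, and $\ol a=0$ by \eqref{eq:compress}.

A \emph{positive monomial} is an element $wg\in R$ with $g\in G$ and $w$ a non-empty word. Let $R_+$ be the span of the positive monomials.

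\begin{Lem}\label{l:unit}
Suppose that an ideal $J$ of $R$ contains $\ol a+b$, where $a\in KG$ is not singular and $b\in R_+$. Then $J=R$.
\end{Lem}
\begin{proof}
Let $|u|=|v|$. If $wg$ is a positive monomial, then $u^\ast (wg)v=u^\ast wg(v)g|_v$ is zero or a positive monomial, since the word $wg(v)$ is longer than $u$. So multiplying by $u^\ast$ on the left and $v$ on the right turns $\ol a+b$ into an element $\ol{a_{u,v}}+b'$ of $J$ with $b'\in R_+$.

As $a$ is not singular, we may therefore assume that $\varepsilon(a)\neq 0$. Among all $\ol a+b\in J$ with $\varepsilon(a)\neq 0$ and $b\in R_+$, choose one with $|\supp a|$ least. Suppose that $\supp a$ contains distinct elements $g,h$, and pick $v$ with $g(v)\neq h(v)$. By \eqref{eq:entries} there is $u$ with $\varepsilon(a_{u,v})\neq 0$. At least one of $g_{u,v}$ and $h_{u,v}$ is zero, so $|\supp a_{u,v}|<|\supp a|$, a contradiction. Hence $a=cg$ for some $c\in K\setminus\{0\}$ and $g\in G$.

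Multiplying on the right by $c^{-1}g^{-1}$, we see that $J$ contains an element
\[z=1+\sum_{i=1}^m c_iw_ig_i\]
with $c_i\in K$ and each $w_ig_i$ a positive monomial. Choose such an expression with $m$ least. If $m\geq 1$, let $x$ be a letter other than the first letter of $w_1$. Then $x^\ast x=1$ and $x^\ast w_1=0$, so $x^\ast zx\in J$ has an expression of the same form with fewer terms. Thus $m=0$ and $1\in J$.
\end{proof}

\begin{Thm}\label{t:criterion}
The algebra $R$ is simple if and only if every singular element of $KG$ is tight. If $N$ is an absorbing automaton, this holds if and only if every singular element of the span $KN\subseteq KG$ is tight.
\end{Thm}
\begin{proof}
Suppose that $R$ is simple and $a$ is singular. By Lemma~\ref{l:fock} for the trivial module $V=K$, the element $\ol a$ annihilates a non-zero unital $R$-module, so $\ol a=0$. The same lemma for $V=KG$ now shows that $a$ is tight.

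Conversely, suppose that every singular element is tight, and let $z\neq 0$ belong to an ideal $J$. Write $z$ as a linear combination of products of at most $k$ generators. By the relations, a generator times a positive monomial $wg$ is either zero or of the form $w'g'$ with $|w'|\geq |w|-1$. Hence $zv$ lies in the span of $X^\ast G$ for each $v\in X^k$. As $z=\sum_{v\in X^k}zvv^\ast$, some $zv$ is non-zero. So $J$ contains an element
\[\sum_{w\in W}w\,\ol{a_w},\]
where $W\subseteq X^\ast$ is finite and non-empty, $a_w\in KG$, and every $\ol{a_w}$ is non-zero. Let $u$ be a shortest word of $W$. For every other $w\in W$, the product $u^\ast w$ is zero or a non-empty word. Multiplying on the left by $u^\ast$ thus gives $\ol{a_u}+b\in J$ with $b\in R_+$. Since $\ol{a_u}\neq 0$, the element $a_u$ is not tight, and hence not singular. Lemma~\ref{l:unit} yields $J=R$.

Finally, let $N$ be absorbing and assume that the singular elements of $KN$ are tight. Let $a\in KG$ be singular. For large $k$, its entries of level $k$ lie in $KN$. They are singular by \eqref{eq:entries}, and hence tight. There are finitely many of them, so $a$ is tight by \eqref{eq:entries} again.
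\end{proof}

\subsection{The index of an automaton}
Fix an automaton $N\subseteq G$. Let $\Z^N$ be the group of functions $N\to\Z$, and let $\one$ be the constant function $1$. For words $u,v$ of equal length, define an endomorphism $\tau_{u,v}$ of $\Z^N$ by
\[(\tau_{u,v}f)(g)=\begin{cases} f(g|_v), & \text{if } g(v)=u,\\ 0, & \text{otherwise.}\end{cases}\]
Then $\tau_{u,v}\tau_{u',v'}=\tau_{uu',vv'}$. For a subgroup $L$ of $\Z^N$ put
\[\Phi(L)=\sum_{x,y\in X}\tau_{x,y}L,\qquad\text{so that}\qquad \Phi^k(L)=\sum_{u,v\in X^k}\tau_{u,v}L.\]
Let $P_k=\Phi^k(\Z\one)$ and $Q_k=\Phi^k(\Z^N)$. The map $\Phi$ preserves inclusions, and $\one=\sum_{x}\tau_{x,y}\one$ for any letter $y$. Therefore
\[P_0\subseteq P_1\subseteq P_2\subseteq\cdots\subseteq Q_2\subseteq Q_1\subseteq Q_0.\]
Explicitly, $P_k$ and $Q_k$ are generated by the characteristic functions of the sets
\begin{equation}\label{eq:sets}
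\{g\in N: g(v)=u\}\qquad\text{and}\qquad\{g\in N: g(v)=u,\ g|_v=h\},
\end{equation}
respectively, where $u,v\in X^k$ and $h\in N$. There are only finitely many families of subsets of $N$, so both chains become constant. Call their limits $P$ and $Q$. Then
\[P\subseteq Q,\qquad \Phi(P)=P,\qquad \Phi(Q)=Q.\]
Define $D(N)=[Q:P]$ if this index is finite, and $D(N)=0$ otherwise. No field enters this definition.

Now identify $KN$ with $\Hom(\Z^N,K)$ through the pairing $\langle f,\sum_g c_gg\rangle=\sum_g f(g)c_g$. We have $\langle\one,a\rangle=\varepsilon(a)$ and $\langle\tau_{u,v}f,a\rangle=\langle f,a_{u,v}\rangle$. So $a\in KN$ vanishes on $P_k$ exactly when $\varepsilon$ kills its entries of level $k$, and on $Q_k$ exactly when those entries are zero. In other words,
\begin{equation}\label{eq:dual}
a\text{ is singular}\iff\langle P,a\rangle=0,\qquad a\text{ is tight}\iff\langle Q,a\rangle=0.
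\end{equation}

\begin{Prop}\label{p:index}
Every singular element of $KN$ is tight if and only if $D(N)$ is non-zero in $K$.
\end{Prop}
\begin{proof}
The group $Q/P$ is a finite direct sum of cyclic groups, so $D(N)$ is non-zero in $K$ if and only if $\Hom(Q/P,K)=0$. If this holds, then singular elements are tight by \eqref{eq:dual}.

Conversely, assume that singular elements of $KN$ are tight, and let $\varphi\colon Q\to K$ be an additive map vanishing on $P$. Choose $k$ with $Q_k=Q$, and let $u,v\in X^k$. Then $\tau_{u,v}$ maps $\Z^N$ into $Q$ and $P$ into $P$. Thus $\varphi\circ\tau_{u,v}$ is defined on all of $\Z^N$ and vanishes on $P$. By \eqref{eq:dual} and our assumption, it vanishes on $Q$. Hence $\varphi$ vanishes on $\sum_{u,v\in X^k}\tau_{u,v}Q=\Phi^k(Q)=Q$.
\end{proof}

The main theorem follows.

\begin{Thm}\label{t:main}
Let $G$ be a contracting self-similar group over $X$, and let $N$ be its nucleus or any other absorbing automaton. For every field $K$, the algebra $\N KGX$ is simple if and only if $D(N)$ is non-zero in $K$. Consequently:
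\begin{enumerate}
\item simplicity is determined by the characteristic of $K$;
\item if $D(N)=0$, the algebra is simple over no field, and otherwise it is simple except when the characteristic is one of the finitely many primes dividing $D(N)$;
\item an algorithm, given the state diagram of an automaton generating $G$ or of the nucleus, determines which case of \textup{(2)} occurs and, in the second case, lists the exceptional primes.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorem~\ref{t:criterion} and Proposition~\ref{p:index} give the criterion, and with it (1) and (2).

For (3), obtain $N$ from Lemma~\ref{l:find} if it is not given. Its state diagram supplies the matrices of the $\tau_{x,y}$. By integer row reduction, compute bases of $P_0,P_1,\ldots$ until two consecutive groups agree, and likewise for $Q_0,Q_1,\ldots$. Each term is the image under $\Phi$ of the one before, so the groups reached are $P$ and $Q$. If their ranks differ, then $D(N)=0$. Otherwise, $D(N)$ is the absolute value of the determinant of the matrix expressing a basis of $P$ in a basis of $Q$, and we output its prime divisors.
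\end{proof}

\subsection{Complexity and the simplicity graph}
To bound the running time we use a standard fact~\cite{KB,Schrijver}. From a finite list of vectors in $\Z^n$ one can compute, in polynomial time, the Hermite basis of the subgroup they generate, and this basis depends only on the subgroup.

\begin{Prop}\label{p:poly}
The integer $D(N)$ can be computed from the state diagram of $N$ in time polynomial in $|N|$ and $|X|$.
\end{Prop}
\begin{proof}
Let $n=|N|$, and call a subgroup of $\Z^N$ \emph{special} if it is generated by vectors with entries in $\{0,1\}$. By \eqref{eq:sets}, all $P_k$ and $Q_k$ are special.

Let $L$ be special of rank $r$, and put $L'=\mathbb QL\cap\Z^N$. Choose $r$ independent $\{0,1\}$-vectors in $L$ and $r$ coordinates on which their determinant $\Delta$ is non-zero. Projection to these coordinates is injective on $L'$, so $[L':L]\leq|\Delta|\leq n!$. Nested subgroups of equal rank have the same $L'$, and a proper inclusion changes the index by a factor of at least $2$. Hence a chain of special subgroups has at most $\ell=(n+1)(1+\log_2 n!)$ distinct terms.

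It follows that both of our chains stop within $\ell$ steps. Adjoining generators one at a time also shows that each special subgroup is generated by at most $\ell$ vectors with entries in $\{0,1\}$. Its Hermite basis therefore has size polynomial in $n$. One step of the algorithm applies $|X|^2$ matrices to such a basis and computes the Hermite basis of the result, which takes polynomial time. So does the final determinant.
\end{proof}

Thus, given the nucleus, one can decide in polynomial time whether the algebra is simple over all fields, over some field, or in a given characteristic. We make no such claim for finding the nucleus or for factoring $D(N)$.

The criterion of~\cite[Theorem~5.17]{SS} also follows quickly. Let $N$ be absorbing. For $g,h\in N$, write $g\sim_wh$ if $g(w)=h(w)$, and write $g\equiv_wh$ if in addition $g|_w=h|_w$. The \emph{simplicity graph} has the distinct relations $\equiv_w$ as vertices, with edges from $\equiv_w$ to $\equiv_{xw}$ for $x\in X$. Note that $\equiv_{xw}$ is determined by $x$ and $\equiv_w$. A vertex is \emph{essential} if arbitrarily long paths end there, and \emph{minimal} if no edge leaves its strongly connected component. The \emph{equations} of a vertex say that the coefficients of $a\in KN$ add up to zero on each equivalence class.

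\begin{Cor}[Steinberg--Szak\'acs]
The algebra $\N KGX$ is simple if and only if, over $K$, the equations of the minimal vertices imply those of the essential vertices.
\end{Cor}
\begin{proof}
Identify sets with their characteristic functions. By Theorem~\ref{t:criterion} and \eqref{eq:dual}, it is enough to show that the classes of the essential vertices generate $Q$ and that those of the minimal vertices generate $P$.

By \eqref{eq:sets}, the classes of the $\equiv_w$ with $|w|=k$ generate $Q_k$. An essential vertex equals $\equiv_w$ for arbitrarily long $w$. Conversely, $\equiv_w$ is essential for all long $w$, since a long path in a finite graph contains a cycle. This proves the claim about $Q$.

Choose $z$ so that $\sim_z$ has as many classes as possible. For every $w$, the relation $\sim_{zw}$ refines $\sim_z$ and so equals it. Thus $g\sim_zh$ forces $g|_z=h|_z$, that is, ${\sim_z}={\equiv_z}$. From ${\equiv_z}\subseteq{\equiv_{zw}}\subseteq{\sim_z}$ we get ${\equiv_{zw}}={\equiv_z}$. So $\equiv_z$ can be reached from every vertex, and the minimal vertices are the $\equiv_{wz}$ with $w\in X^\ast$. Furthermore, ${\equiv_{wz}}={\sim_{wz}}$, since each relates $g$ to $h$ exactly when $g(w)=h(w)$ and $g|_w\sim_zh|_w$. By \eqref{eq:sets}, the classes of all the $\sim_w$ generate $P$. As $\sim_{wz}$ refines $\sim_w$, so do the classes of all the $\sim_{wz}$.
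\end{proof}

\section{Two examples}\label{s:ex}
We compute the index in two known cases. In both, $X=\{0,1\}$ and the nucleus is $N=\{e,a,b,c,d\}$, where $e$ is the identity. The element $a$ changes the first letter of a word and nothing else, while the elements of $H=\{e,b,c,d\}$ fix both letters. In both cases the five pairs $(g(1),g|_1)$ are distinct. Hence $Q_1=\Z^N$ by \eqref{eq:sets}, and so $Q=\Z^N$.

\subsection{The Grigorchuk group}
Here the pairs $(g|_0,g|_1)$ for $g=b,c,d$ are $(a,c)$, $(a,d)$ and $(e,b)$. Let $\sigma(f)$ be the sum of $f$ over $H$, and let $L$ consist of the $f\in\Z^N$ with $\sigma(f)$ even. We have
\[\sigma(\tau_{0,0}f)=2f(e)+2f(a),\qquad\sigma(\tau_{1,1}f)=\sigma(f),\qquad\sigma(\tau_{0,1}f)=\sigma(\tau_{1,0}f)=0.\]
So $\Phi(L)\subseteq L$, and since $\one\in L$ we get $P\subseteq L$. Taking $v=00$, $100$ and $1100$ in \eqref{eq:sets} shows that $P$ contains the characteristic functions of $\{a\}$ and of all six two-element subsets of $H$. These generate $L$. Thus $D(N)=2$, and simplicity fails in characteristic $2$ only, as was shown in~\cite{NekGrowth,CEPSS}.

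\subsection{The Grigorchuk--Erschler group}
Now the pairs for $b,c,d$ are $(e,c)$, $(a,b)$ and $(a,d)$. The equation $f(e)+f(d)=f(b)+f(c)$ holds for $\one$ and is preserved by each $\tau_{x,y}$. Hence $P$ has rank at most $4$, and $D(N)=0$. The algebra is therefore simple over no field, a result of Nekrashevych recorded in~\cite{SS}.

\begin{thebibliography}{99}

\bibitem{Aakre}
J.~Aakre.
\newblock Simplicity of algebras and $C^\ast$-algebras of self-similar groupoids.
\newblock arXiv:2510.19735, 2025.

\bibitem{Bartholdi}
L.~Bartholdi.
\newblock Branch rings, thinned rings, tree enveloping rings.
\newblock {\em Israel J. Math.}, 154:93--139, 2006.

\bibitem{BGHL}
K.~A. Brix, J.~Gonzales, J.~B. Hume, and X.~Li.
\newblock On Hausdorff covers for non-Hausdorff groupoids.
\newblock arXiv:2503.23203, 2025.

\bibitem{CEPSS}
L.~O. Clark, R.~Exel, E.~Pardo, A.~Sims, and C.~Starling.
\newblock Simplicity of algebras associated to non-Hausdorff groupoids.
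\newblock {\em Trans. Amer. Math. Soc.}, 372(5):3669--3712, 2019.

\bibitem{Cuntz}
J.~Cuntz.
\newblock Simple $C^\ast$-algebras generated by isometries.
\newblock {\em Comm. Math. Phys.}, 57(2):173--185, 1977.

\bibitem{GNSV}
E.~Gardella, V.~Nekrashevych, B.~Steinberg, and A.~Vdovina.
\newblock Simplicity of $C^\ast$-algebras of contracting self-similar groups.
\newblock arXiv:2501.11482, 2025.

\bibitem{Grig}
R.~I. Grigorchuk.
\newblock On Burnside's problem on periodic groups.
\newblock {\em Funktsional. Anal. i Prilozhen.}, 14(1):53--54, 1980.

\bibitem{Hume}
J.~B. Hume.
\newblock Quasi-regular representations, algebraic covers, and singular ideals.
\newblock arXiv:2612.01690, 2026.

\bibitem{KB}
R.~Kannan and A.~Bachem.
\newblock Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
\newblock {\em SIAM J. Comput.}, 8(4):499--507, 1979.

\bibitem{Leavitt}
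W.~G. Leavitt.
\newblock The module type of homomorphic images.
\newblock {\em Duke Math. J.}, 32:305--311, 1965.

\bibitem{NekBook}
V.~Nekrashevych.
\newblock {\em Self-similar groups}, volume 117 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, RI, 2005.

\bibitem{NekCstar}
V.~Nekrashevych.
\newblock $C^\ast$-algebras and self-similar groups.
\newblock {\em J. Reine Angew. Math.}, 630:59--123, 2009.

\bibitem{NekGrowth}
V.~Nekrashevych.
\newblock Growth of \'etale groupoids and simple algebras.
\newblock {\em Internat. J. Algebra Comput.}, 26(2):375--397, 2016.

\bibitem{Pimsner}
M.~V. Pimsner.
\newblock A class of $C^\ast$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$.
\newblock In {\em Free probability theory}, volume~12 of {\em Fields Inst. Commun.}, pages 189--212. American Mathematical Society, Providence, RI, 1997.

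\bibitem{Schrijver}
A.~Schrijver.
\newblock {\em Theory of linear and integer programming}, Chapters 4 and 5.
\newblock Wiley, Chichester, 1986.

\bibitem{Schutz}
M.~P. Sch\"utzenberger.
\newblock On the definition of a family of automata.
\newblock {\em Information and Control}, 4:245--270, 1961.

\bibitem{Sidki}
S.~Sidki.
\newblock A primitive ring associated to a Burnside $3$-group.
\newblock {\em J. London Math. Soc. (2)}, 55(1):55--64, 1997.

\bibitem{SSinv}
B.~Steinberg and N.~Szak\'acs.
\newblock Simplicity of inverse semigroup and \'etale groupoid algebras.
\newblock {\em Adv. Math.}, 380:107611, 2021.

\bibitem{SS}
B.~Steinberg and N.~Szak\'acs.
\newblock On the simplicity of Nekrashevych algebras of contracting self-similar groups.
\newblock {\em Math. Ann.}, 386:1391--1428, 2023. Numbering as in arXiv:2008.04220.

\end{thebibliography}
\end{document}
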